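\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\hdr}{H^1_{\mathrm{dR}}}
\newcommand{\delbr}{\bar{\partial}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}

\title[Local $p$-adic heights in genus $2$]{A short proof of the comparison
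between Coleman--Gross heights and $p$-adic N\'eron functions in genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G50, 14G40. Secondary: 11S80.}

\begin{document}

\begin{abstract}
Bianchi, Kaya and M\"uller proved that, on the Jacobian of an odd degree
genus~$2$ curve over a number field, the local Coleman--Gross height function
is the $p$-adic N\'eron function of twice the theta divisor, at every finite
place and for every reduction type. We give a short proof from the
definitions. It needs no semistable models, reduction graphs, admissible
pairings, Kummer surfaces, $p$-adic sigma functions or Colmez Green functions.
It also gives the local pairing of any two degree~$0$ divisors on the affine
curve, and it applies to real-valued heights at all places.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

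The N\'eron--Tate height on the Jacobian of a curve over a number field $F$ has
several $p$-adic counterparts. That of Coleman and Gross~\cite{CG89} is built on
the curve, and that of Mazur and Tate~\cite{MT83} on the Jacobian. Both are sums
of local terms, and one would like to compare them place by place. We consider
the Jacobian $J$ of a curve
\[
  C\colon y^2=b(x),\qquad b\in\cO_F[x]\ \text{monic and separable of degree }5.
\]
Let $\Theta\subset J$ be the theta divisor with base point $\infty$, and put
$X=2\Theta$.

For each finite place $v$, Bianchi, Kaya and M\"uller~\cite{BKM} define two
functions
\[
  \lambda_v^{\CG},\ \lambda_{X,v}\colon J(F_v)\setminus\supp(\Theta)\to\Q_p .
\]
The first sends $[Q_1-Q_2]$ to the local Coleman--Gross pairing of $Q_1-Q_2$
with itself, taken with the tangent vectors dual to $dx/2y$. The second is the
$p$-adic N\'eron function of $X$, normalised by means of the division polynomial
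$\phi_2$; it is a local term of a Mazur--Tate height. We recall the definitions
in Sections~\ref{S:CG} and~\ref{S:NF}. Our aim is a simple proof of the main
theorem of~\cite{BKM}.

\begin{thm}[{\cite[Theorem~1.1]{BKM}}]\label{T:main}
Let $\chi\colon\mathbb{A}_F^\times/F^\times\to\Q_p$ be a continuous id\`ele
class character. At each place $v$ where $\chi$ ramifies, let
$W_v\subset\hdr(C/F_v)$ be a complement to the holomorphic forms on which the
cup product vanishes. With these data on both sides, we have
\[
  \lambda_v^{\CG}=\lambda_{X,v}
\]
for every finite place $v$ of $F$.
\end{thm}

We prove more. Extend $\lambda_{X,v}$ to points over finite extensions of $F_v$,
and give it the value $0$ at the origin. We show in Theorem~\ref{T:formula} that
the local Coleman--Gross pairing of any two degree~$0$ divisors on
$C\setminus\{\infty\}$ is
\begin{equation}\label{E:intro}
  h_v\Bigl(\sum_P n_PP,\ \sum_Q m_QQ\Bigr)
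  =-\frac12\sum_{P,Q}n_Pm_Q\,\lambda_{X,v}([Q-P]).
\end{equation}
Theorem~\ref{T:main} is the case where both divisors are $Q_1-Q_2$.

Suppose first that the supports are disjoint. If $\chi_v$ is unramified, the
two sides of~\eqref{E:intro} differ by a homomorphism on $J$, which vanishes by
compactness (\S\ref{S:unram}). If $\chi_v$ is ramified, we check that they have
the same derivatives with respect to the points (\S\ref{S:ram}).

The passage to common support is the same at all places (\S\ref{S:common}). It
rests on the observation that one local equation $T$ for $\Theta$ at the origin
controls both normalisations. The function $Q\mapsto T([Q-P])$ is a local
parameter normalised for $dx/2y$ at every affine point $P$, and the duplication
formula forces $\lambda_{X,v}+2\chi_v\circ T$ to vanish at the origin. No
constant is left to compute.

We quote only basic facts on Jacobians, the formal properties of Vologodsky
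functions, and the results needed to define the two sides. In particular, we
use no earlier comparison theorem.

\subsection{Previous comparison results}
The analogue of Theorem~\ref{T:main} for elliptic curves goes back to
Balakrishnan and Besser~\cite{BB15}.

The proof in~\cite[\S6]{BKM} has two independent halves. At unramified places,
both functions are expressed on a semistable model, using Zhang's admissible
pairing and Cinkir's formulas for the Green function of the reduction graph. The
remaining constant is computed on the Kummer surface. Kang~\cite{Kang26} has
recently extended this half to odd degree hyperelliptic curves of any genus,
again through admissible pairings. At ramified places, the proof identifies
$\lambda_{X,v}$ with a Green function of Colmez~\cite{Col98}
by~\cite[Theorem~4.44]{BMS}. It then applies Bianchi's comparison of such
functions with $v$-adic sigma functions and with the Coleman--Gross
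pairing~\cite[Theorem~5.30, Corollary~5.32]{Bia23}, and ends with a limit
computed in Grant's coordinates on the formal group.

Several ideas below have earlier sources. The plan of treating disjoint supports
first and then taking a limit is that of~\cite[\S6.2]{BKM}, where a proof along
these lines at all places, based on Colmez's theory, is suggested. For disjoint
supports, \eqref{E:intro} is contained in~\cite[Corollary~5.32,
Example~5.33]{Bia23}; we reprove it directly. The argument in~\S\ref{S:unram} is
N\'eron's classical one~\cite{Ner65}; see also~\cite{Hri85} and~\cite[\S2]{Gro86}.
In~\S\ref{S:ram} we borrow Besser's technique of differentiating families of
forms of the third kind~\cite[\S3, Appendix~A]{Bes05}, and the result parallels
his theorem on Green functions on $C\times C$~\cite[Theorem~7.3]{Bes05}. The
parameters $T([Q-P])$ imitate the construction of the complex prime form from an
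odd theta function~\cite[Chapter~II]{Fay73}.

\subsection{Notation}\label{S:notation}
Fix a finite place $v$, with uniformiser $\pi_v$, and put $K=F_v$. Points,
divisors, forms and cohomology are taken over an algebraic closure $\Kb$, and
$L$ denotes a finite extension of $K$ in $\Kb$. We factor $\chi_v$ as
$\tau\circ\ell$.
\begin{itemize}
\item If $\chi_v$ is unramified, then $\ell=\ord_v\colon\Kb^\times\to\Q\subset\R$
and $\tau(r)=r\chi_v(\pi_v)$.
\item If $\chi_v$ is ramified, write $\chi_v=\tr_v\circ\log_v$ with
$\tr_v\colon K\to\Q_p$ linear and $\log_v$ a branch of the logarithm. Then
$\ell=\log_v\colon\Kb^\times\to\Kb$, and
$\tau=[L:K]^{-1}\tr_v\circ\Tr_{L/K}$ on $L$. We put $W=W_v\otimes\Kb$.
\end{itemize}
In both cases $\tau\circ\ell=[L:K]^{-1}\chi_v\circ N_{L/K}$ on $L^\times$.
Limits and continuity refer to $L$-points, for all sufficiently large $L$.

Let $U=C\setminus\{\infty\}$ and $J^\circ=J\setminus\supp(\Theta)$, and let
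$\Div^0(U)$ be the group of degree~$0$ divisors supported on $U$. The form
$\omega=dx/2y$ has no zero on $U$. Put $\iota_P(Q)=[Q-P]$ and
$\iota=\iota_\infty$, so that $\Theta=\iota(C)$. The maps $\iota_P$ differ by
translations, so they all induce the same identification $\hdr(J)=\hdr(C)$. Let
$\Omega_1,\Omega_2$ be the invariant forms on $J$ with
$\iota_P^*\Omega_i=x^{i-1}\omega$.

For $Q\in U$ the divisor $Q+\infty$ is not canonical, so it is the only
effective divisor in its class. Hence
\begin{equation}\label{E:theta}
  \text{for }P,Q\in U,\qquad [Q-P]\in\Theta\iff P=Q.
\end{equation}
By Riemann--Roch, every point of $J^\circ$ is $[Q_1-Q_2]$ for some distinct
$Q_1,Q_2\in U$.

\section{Vologodsky functions and integrals}\label{S:Vol}

This section is needed only when $\chi_v$ is ramified. We write $\Omega^1(Y)$
for the regular algebraic $1$-forms on a variety $Y$.

\begin{thm}[{Vologodsky~\cite{Vol03}, Besser~\cite[\S2]{Bes05}}]\label{T:Vol}
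Every smooth connected variety $Y/\Kb$ carries a ring of locally analytic
functions $Y(\Kb)\to\Kb$, the \emph{Vologodsky functions}, with the following
properties.
\begin{enumerate}
\item They include the regular functions. They are preserved by pullback and by
differentiation along regular vector fields.
\item A Vologodsky function with differential zero is constant. Every closed
$\eta\in\Omega^1(Y)$ has a Vologodsky primitive $\int\eta$, and $\log_v f$ is
such a primitive of $df/f$ for every unit $f$.
\item\label{I:dbar} On a certain space $\Omega^1_{V,1}(Y)$ of $1$-forms with
Vologodsky coefficients there is a linear map $\delbr$ to
$\Omega^1(Y)\otimes\hdr(Y)$. It commutes with pullback and has kernel
$\Omega^1(Y)$. If $Y$ is affine, then
$\delbr(\Omega\int\eta)=\Omega\otimes[\eta]$ for $\Omega,\eta\in\Omega^1(Y)$
with $\eta$ closed.
\end{enumerate}
\end{thm}

It follows that the logarithm of a connected commutative algebraic group has
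Vologodsky coordinates. Indeed, let $I$ be the primitive of an invariant form
$\Omega$ with $I(0)=0$. Then $I(a+b)-I(a)-I(b)$ has differential zero, so it
vanishes. Thus $I$ is a locally analytic homomorphism with differential
$\Omega$, that is, a coordinate of the logarithm.

\section{Coleman--Gross heights}\label{S:CG}

The local Coleman--Gross pairing is $h_v=\tau\circ\pair{\cdot,\cdot}$, with
$\pair{\cdot,\cdot}$ as below. Our choice of $\tau$ matches the convention
of~\cite[\S3]{BKM} that a pairing computed over $L$ is divided by $[L:K]$.

\subsection{Disjoint divisors}\label{S:disjoint}
Let $D$ and $E$ be degree~$0$ divisors on $C$ with disjoint support.

If $\chi_v$ is unramified, then $\pair{D,E}\in\Q$ is N\'eron's local pairing.
One extends $D$ and $E$ to $\Q$-divisors on a regular model over $\cO_L$,
orthogonal to all vertical divisors, and divides their intersection number by
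the ramification index of $L/K$. The function
$(P_1,P_2)\mapsto\pair{P_1-P_2,E}$ is continuous for $P_i\notin\supp(E)$;
see~\cite[\S\S2--3]{Gro86}.

If $\chi_v$ is ramified, we follow~\cite{CG89,Bes22}. The forms of the third
kind on $C$, modulo the forms $df/f$, are the points of the universal vectorial
extension $\widetilde J$ of $J$. Its Lie algebra is $\hdr(C)$, and its logarithm
$\Psi\colon\widetilde J(\Kb)\to\hdr(C)$ is the identity on holomorphic
forms~\cite[\S2]{CG89}. Let $\omega_D$ be the unique form of the third kind with
residue divisor $D$ and $\Psi(\omega_D)\in W$. It is additive in $D$, and
$\pair{D,E}=\int_E\omega_D$.

In both cases the pairing is biadditive and satisfies
\begin{equation}\label{E:princ}
  \pair{\dv f,E}=\ell(f(E)).
\end{equation}

In the ramified case we need to know how $\nu_P:=\omega_{P-\infty}$ varies with
$P\in U$. A dot will denote differentiation in $P$ along the vector field dual
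to $\omega$. Put
\[
  \kappa_P=\frac{y+y(P)}{x-x(P)}\,\omega .
\]
As a relative form on $U\times C\to U$, this has simple poles along the diagonal
$\Delta$ and along $U\times\{\infty\}$, with residues $1$ and $-1$, and no other
poles.

\begin{lem}\label{L:nu}
Suppose that $\chi_v$ is ramified.
\begin{enumerate}
\item For $Q\in U$, the map $P\mapsto(\nu_P/\omega)(Q)$ is a Vologodsky function
on $U\setminus\{Q\}$.
\item The form $\dot\kappa_P$ is of the second kind, and $\dot\nu_P$ is the
unique form that differs from $\dot\kappa_P$ by a holomorphic form and has class
in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pr$ be the projection of $\hdr(C)$ onto the holomorphic forms along $W$.
Then $\nu_P=\kappa_P-\pr\Psi(\kappa_P)$. So it suffices to show that
$\dot\kappa_P$ is of the second kind and that $P\mapsto\Psi(\kappa_P)$ is a
Vologodsky function with derivative $[\dot\kappa_P]$.

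The group $\widetilde J$ parametrises line bundles with connection on $C$, so
\[
  \widetilde J=\mathbb{H}^1\bigl(C,\cO^\times\xrightarrow{d\log}\Omega^1\bigr),
  \qquad
  \operatorname{Lie}\widetilde J
  =\mathbb{H}^1\bigl(C,\cO\xrightarrow{d}\Omega^1\bigr)=\hdr(C).
\]
Let $(f_i)$ be local equations for $\Delta-U\times\{\infty\}$ on an open cover
of $U\times C$, and let $d$ act along $C$. The point of $\widetilde J$ given by
$\kappa_P$ is represented by the restriction to $\{P\}\times C$ of the cocycle
$(\kappa_P-d\log f_i,\ f_j/f_i)$. This cocycle is algebraic in $P$, so it
defines a morphism $U\to\widetilde J$. By Section~\ref{S:Vol}, the composite
with $\Psi$ is a Vologodsky function. Its derivative is the derivative of the
morphism, translated to the origin, namely the class of
\[
  (\dot\kappa_P-dr_i,\ r_j-r_i),\qquad r_i=\dot f_i/f_i .
\]
The forms $\dot\kappa_P-dr_i$ are regular, so $\dot\kappa_P$ is of the second
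kind and this cocycle represents $[\dot\kappa_P]$.
\end{proof}

\subsection{Arbitrary divisors}
Call a local parameter $z$ at $P\in U$ \emph{normalised} if $dz=\omega$ at $P$.
For a nonzero rational function $f$, put $f[P]=(f/z^{\ord_Pf})(P)$. This does
not depend on the normalised parameter $z$, and we extend it multiplicatively
to divisors on $U$. Following~\cite[\S5]{Gro86} and~\cite{BB15}, for
$D,E\in\Div^0(U)$ one sets
\begin{equation}\label{E:ext}
  \pair{D,E}=\pair{D+\dv f,E}-\ell(f[E]),
\end{equation}
where $D+\dv f$ is disjoint from $E$. By~\eqref{E:princ}, the choice of $f$ does
not matter. For $a=[Q_1-Q_2]\in J^\circ(K)$, the local Coleman--Gross height
function of~\cite[Definition~6.1]{BKM} is
\begin{equation}\label{E:CGfun}
  \lambda_v^{\CG}(a)=\tau\pair{Q_1-Q_2,\,Q_1-Q_2}.
\end{equation}

\section{$p$-adic N\'eron functions}\label{S:NF}

The $p$-adic N\'eron function of $X=2\Theta$ defined in~\cite[\S4]{BKM}
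is\footnote{The sign is dictated by the rule that the $p$-adic N\'eron function
of $\dv f$ is $-\chi_v\circ f$ up to a constant, and by the normalisation
in~\cite[\S6]{BKM}. The defining formula in~\cite[\S4.3]{BKM} is printed with
the opposite sign.}
\begin{equation}\label{E:NF}
  \lambda_{X,v}=-2\,\tau\circ G,
\end{equation}
where $G$ is the following function on $J^\circ(\Kb)$. We first describe it up
to an additive constant.

\subsection{The unramified case}
Here $G$ is the function $\mu_\Theta$ of the next proposition.

\begin{prop}[{N\'eron, see~\cite[Chapter~11, \S\S1, 5]{Lan83}}]\label{P:Neron}
To the divisors $Y$ on $J$ one can attach functions
$\mu_Y\colon J(\Kb)\setminus\supp(Y)\to\Q$, unique up to constants, with the
following properties.
\begin{enumerate}
\item If $f$ is a local equation for $Y$, then $\mu_Y-\ell\circ f$ extends
continuously across~$Y$.
\item Up to constants, $\mu_{Y+Y'}=\mu_Y+\mu_{Y'}$, $\mu_{\dv f}=\ell\circ f$,
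and $\mu_{\varphi^*Y}=\mu_Y\circ\varphi$ whenever $\varphi$ is a translation or
multiplication by a nonzero integer.
\end{enumerate}
\end{prop}

\subsection{The ramified case}
Let $\cL=\cO(\Theta)$, and let $\cL^\times$ be its total space without the zero
section. A \emph{log function} is a Vologodsky function $\mu$ on $\cL^\times$
with $d\mu\in\Omega^1_{V,1}(\cL^\times)$ and $\mu(cu)=\mu(u)+\log_v c$ for
nonzero scalars $c$. Its \emph{curvature} is the element of
$\Omega^1(J)\otimes\hdr(J)$ that pulls back to $\delbr d\mu$. It is \emph{good}
if $[2]^*\mu-4\mu$ is constant under an isomorphism
$[2]^*\cL\simeq\cL^{\otimes4}$.

\begin{prop}[{\cite[Theorem~4.14]{BMS}}]\label{P:good}
Every $\alpha\in\Omega^1(J)\otimes\hdr(J)$ with cup product $\ch_1(\cL)$ is the
curvature of a good log function, which is unique up to a constant.
\end{prop}

The subspace $W$ selects the curvature as follows; see~\cite[Definition~4.39,
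Proposition~6.13]{BMS}. Since $W$ is isotropic, we have
$\ch_1(\cL)=\sum_i\Omega_i\cup w_i$ for a basis $w_1,w_2$ of $W$. Identify $J$
with its dual by means of $\Theta$. The Poincar\'e bundle on $J\times J$ then
has Chern class
\[
  \sum_i\bigl(p_1^*\Omega_i\cup p_2^*w_i+p_2^*\Omega_i\cup p_1^*w_i\bigr),
\]
where $p_1,p_2$ are the projections. Replacing $\cup$ by $\otimes$ gives the
purely mixed curvature form attached to $W$, and half of its restriction to the
diagonal is
\[
  \alpha=\Omega_1\otimes w_1+\Omega_2\otimes w_2 .
\]
By definition $G=\mu\circ s$, where $\mu$ is a good log function with curvature
$\alpha$ and $s$ is a section of $\cL$ with divisor $\Theta$. If $f$ is a local
equation for $\Theta$, then
\begin{equation}\label{E:sing}
  G-\ell\circ f=\mu\circ(s/f)\quad\text{is locally analytic across }\Theta.
\end{equation}

\begin{lem}\label{L:Z}
We have $dG=Z_1\Omega_1+Z_2\Omega_2$, where $Z_i$ is a Vologodsky function on
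$J^\circ$ and $dZ_i$ is a regular algebraic form with class $w_i|_{J^\circ}$.
\end{lem}

\begin{proof}
As $\Theta$ is ample, $J^\circ$ is affine, so $w_i|_{J^\circ}$ is the class of a
closed form $\eta_i\in\Omega^1(J^\circ)$. Both $dG$ and
$\sum_i\Omega_i\int\eta_i$ are sent to $\alpha|_{J^\circ}$ by $\delbr$. By
Theorem~\ref{T:Vol}\eqref{I:dbar}, their difference is $\sum_i\rho_i\Omega_i$
for regular functions $\rho_i$. Take $Z_i=\rho_i+\int\eta_i$.
\end{proof}

\subsection{Normalisation}
Now $\chi_v$ may be ramified or unramified. Embed $F$ in $\CC$, and let
$u=(u_1,u_2)$ be the linear coordinates on the universal cover of $J(\CC)$ with
$du_i=\Omega_i$. The classical sigma function of $C$ is a theta function with
divisor $\Theta$, scaled so that $\sigma(u)=u_1+(\text{higher order terms})$.
The division polynomial of Kanayama~\cite{Kan05} and Uchida~\cite{Uch11} is
defined by
\[
  \phi_2(u)=\sigma(2u)/\sigma(u)^4 .
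\]
It lies in $F(J)$ and has divisor $[2]^*\Theta-4\Theta$.

By Proposition~\ref{P:Neron}, or because $\mu$ is good, the function
$G\circ[2]-4G-\ell\circ\phi_2$ is constant. We fix the additive constant in $G$
by requiring
\begin{equation}\label{E:dup}
  G\circ[2]-4G=\ell\circ\phi_2 .
\end{equation}
Then $\lambda_{X,v}\circ[2]-4\lambda_{X,v}=-\chi_v\circ\phi_2^2$, which is the
normalisation of~\cite[\S6]{BKM}.

Since $d\sigma=\Omega_1$ at $0$, we can scale a local equation $T\in F(J)$ for
$\Theta$ at $0$ so that $dT=\Omega_1$ at $0$.

\begin{lem}\label{L:origin}
The function $G$ is even, and $G(a)-\ell(T(a))\to0$ as $a\to0$.
\end{lem}

\begin{proof}
The map $[-1]$ preserves $\Theta$. In the ramified case it also preserves
$\alpha$, since it acts by $-1$ on both tensor factors. So $G(-a)-G(a)$ is
constant, by Proposition~\ref{P:Neron} or~\ref{P:good}. It is also odd, hence
zero.

The quotient $\sigma/T$ is holomorphic at $0$ with value $1$. Therefore the
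rational function $r=\phi_2T^4/(T\circ[2])$ is regular at $0$ with $r(0)=1$. The
function $\varepsilon=G-\ell\circ T$ extends continuously to $0$,
and~\eqref{E:dup} reads
\[
  \varepsilon(2a)-4\varepsilon(a)=\ell(r(a)).
\]
Letting $a\to0$ gives $-3\varepsilon(0)=0$.
\end{proof}

\section{Comparison in genus $2$}\label{S:com}

By~\eqref{E:theta}, we may define for $P,Q\in U$
\[
  g(P,Q)=G([Q-P])\quad\text{if }P\ne Q,\qquad g(P,P)=0 .
\]
We extend $g$ biadditively to divisors on $U$. Applying $\tau$ to the following
identity gives~\eqref{E:intro}.

\begin{thm}\label{T:formula}
We have $\pair{D,E}=g(D,E)$ for all $D,E\in\Div^0(U)$.
\end{thm}

The next lemma explains the convention $g(P,P)=0$.

\begin{lem}\label{L:diag}
For $P\in U$, the function $z_P=T\circ\iota_P$ is a normalised parameter at $P$.
The divisor $\iota_P^*\Theta$ restricts to $P$ on $U$, and
$g(P,Q)-\ell(z_P(Q))\to0$ as $Q\to P$.
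\end{lem}

\begin{proof}
At $P$ we have $z_P=0$ and $dz_P=\iota_P^*\Omega_1=\omega$. In particular, $P$
has multiplicity one in $\iota_P^*\Theta$. The remaining claims follow
from~\eqref{E:theta} and Lemma~\ref{L:origin}.
\end{proof}

\subsection{Unramified primes}\label{S:unram}

\begin{prop}\label{P:unram}
If $\chi_v$ is unramified, then Theorem~\ref{T:formula} holds for $D$ and $E$
with disjoint support.
\end{prop}

\begin{proof}
Suppose first that $D=\sum n_PP$ is the divisor of a function $f$. By the
theorem of the square, the combination of translates
$\sum n_P(\Theta+\iota(P))$ is the divisor of a function $\Phi$ on $J$.
Proposition~\ref{P:Neron} gives a constant $c$ such that
\[
  \sum n_P\,G(a-\iota(P))=\ell(\Phi(a))+c .
\]
By Lemma~\ref{L:diag}, the functions $\Phi\circ\iota$ and $f$ have the same
divisor on $U$, hence on $C$, so they are proportional. Taking $a=\iota(Q)$ and
summing over $E$, we get $g(D,E)=\ell(f(E))=\pair{D,E}$.

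Now fix $E$ and let $U'=U\setminus\supp(E)$. Every point of $J$ is represented
by a divisor on $U'$. By the case just treated, $D\mapsto\pair{D,E}-g(D,E)$
induces a homomorphism $\delta\colon J(\Kb)\to\R$. The map $U'\times U'\to J$,
$(P_1,P_2)\mapsto[P_1-P_2]$, is dominant, so for large $L$ it is \'etale at some
$L$-point. There it is a local homeomorphism on $L$-points, and its composite
with $\delta$ is continuous. Hence $\delta|_{J(L)}$ is continuous at one point,
and so everywhere. Its image is a compact subgroup of $\R$, so $\delta=0$.
\end{proof}

\subsection{Ramified primes}\label{S:ram}

\begin{prop}\label{P:ram}
If $\chi_v$ is ramified, then Theorem~\ref{T:formula} holds for $D$ and $E$ with
disjoint support.
\end{prop}

\begin{proof}
Put $\gamma_P=d(G\circ\iota_P)$, a form on $U\setminus\{P\}$. We show that
$\gamma_P$ has the two properties of $\nu_P$ listed in Lemma~\ref{L:nu}. By
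Lemma~\ref{L:Z} and the chain rule, for $P\ne Q$ we have
\begin{align*}
  (\gamma_P/\omega)(Q)&=\bigl(Z_1+x(Q)Z_2\bigr)([Q-P]),\\
  \dot g(P,Q)&=-\bigl(Z_1+x(P)Z_2\bigr)([Q-P]).
\end{align*}
The first expression is a Vologodsky function of $P\in U\setminus\{Q\}$.
Differentiating the second in $Q$ gives
\[
  \dot\gamma_P=-\iota_P^*\bigl(dZ_1+x(P)\,dZ_2\bigr).
\]
So $\dot\gamma_P$ is an algebraic form, and its class on $U\setminus\{P\}$ is
the restriction of $-w_1-x(P)w_2\in W$.

Next we compare poles. By Lemma~\ref{L:diag}, the pullback of $\Theta$ to
$U\times C$ under $(P,Q)\mapsto[Q-P]$ is $\Delta+m(U\times\{\infty\})$ for some
integer $m$. By~\eqref{E:sing}, the poles of $\gamma_P$ and $\kappa_P$ along
$\Delta$ cancel, so $\gamma_P-\kappa_P$ is locally analytic in $(P,Q)$ on
$U\times U$. Likewise, if $z$ is a parameter at $\infty$, then
$\gamma_P-\kappa_P-(m+1)\,dz/z$ is analytic near each point of
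$U\times\{\infty\}$. The last term does not depend on $P$. Hence the algebraic
form $\dot\gamma_P-\dot\kappa_P$ has no poles on $C$.

In particular $\dot\gamma_P$ is of the second kind. Its class lies in $W$,
because the restriction $\hdr(C)\to\hdr(U\setminus\{P\})$ is injective.
Lemma~\ref{L:nu} now gives $\dot\gamma_P=\dot\nu_P$.

For fixed $Q\in U$, the map $P\mapsto((\gamma_P-\nu_P)/\omega)(Q)$ is therefore
a Vologodsky function on $U\setminus\{Q\}$ with derivative zero, so it is
constant. Since $D=\sum n_PP$ has degree~$0$, it follows that
\[
  \sum n_P\gamma_P=\sum n_P\nu_P=\omega_D\qquad\text{on }U\setminus\supp(D).
\]
Thus $g(D,\cdot)$ is a Vologodsky primitive of $\omega_D$, and
$\int_E\omega_D=g(D,E)$.
\end{proof}

\subsection{Divisors with common support}\label{S:common}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
Choose $f$ such that $D+\dv f$ avoids $\supp(E)$ and $\infty$. Then
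$\dv f\in\Div^0(U)$. By~\eqref{E:princ} and Proposition~\ref{P:unram}
or~\ref{P:ram}, the quantity
\[
  c=g(\dv f,Q)-\ell(f(Q))
\]
is independent of $Q\in U\setminus\supp(\dv f)$. Let $P\in U$ be arbitrary, put
$n=\ord_Pf$, and write
\[
  c=g(\dv f-nP,\,Q)+n\bigl(g(P,Q)-\ell(z_P(Q))\bigr)
    -\ell\bigl((f/z_P^n)(Q)\bigr).
\]
Let $Q\to P$. By Lemma~\ref{L:diag} and the convention $g(P,P)=0$, we get
$c=g(\dv f,P)-\ell(f[P])$. As $E$ has degree~$0$, this gives
$g(\dv f,E)=\ell(f[E])$. Now~\eqref{E:ext} and the case of disjoint support
yield
\[
  \pair{D,E}=g(D+\dv f,E)-g(\dv f,E)=g(D,E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $a=[Q_1-Q_2]\in J^\circ(K)$. By Theorem~\ref{T:formula}, and since $G$ is
even,
\begin{equation}\label{E:final}
  \pair{Q_1-Q_2,\,Q_1-Q_2}=-G(a)-G(-a)=-2G(a).
\end{equation}
Apply $\tau$ and use~\eqref{E:CGfun} and~\eqref{E:NF}.
\end{proof}

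\begin{rem}
Let $v$ be any place of $F$, possibly archimedean, and take
$\ell=-\log|\cdot|_v$. Proposition~\ref{P:Neron} holds with values in $\R$, and
N\'eron's real-valued local pairing, normalised by~\eqref{E:princ}, is
biadditive and continuous; see~\cite[Chapter~11]{Lan83} and~\cite[\S2]{Gro86}.
These are the only properties of the two sides that we used in the unramified
case. So Theorem~\ref{T:formula} and~\eqref{E:final} also hold for real-valued
heights at every place. An archimedean comparison of this kind is conjectured
for odd degree hyperelliptic curves of any genus in~\cite[\S1]{Kang26}.
\end{rem}

\end{document}
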